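\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Rm}{\mathsf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\xst}{\xi_{\mathrm{st}}}
\newcommand{\ru}[2]{\ensuremath{\langle #1,#2\rangle}}

\begin{document}

\title{Forbidden configurations for symplectic fillings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge0$, we classify the tight contact lens spaces all of whose symplectic fillings have $b_2$ at least that of the canonical plumbing minus $k$. Fung treated the standard contact structure with $k=0$ and asked about $k\ge1$. The classification is by forbidden induced subgraphs. The minimal ones form finitely many linear families with at most $k+2$ parameters each, and the number $k+2$ cannot be lowered. For $k=1$ we write out a list with twelve entries.
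\end{abstract}
\maketitle

\section{Introduction}

The symplectic fillings of a lens space are known up to diffeomorphism. This is due to Lisca \cite{Lis} for the standard contact structure $\xst$, and to Etnyre--Roy \cite{ER} and Christian--Li \cite{CL} for the other tight contact structures. These results list the fillings of one lens space at a time. We are concerned with describing all the lens spaces whose fillings obey a given lower bound on the second Betti number.

Let $p>q\ge1$ be coprime, and let $L(p,q)$ be the result of $-p/q$-surgery on the unknot. By the \emph{chain} $[a_1,\dots,a_n]$, where $a_i\ge2$, we mean the linear graph with weights $-a_1,\dots,-a_n$. A \emph{configuration} is a disjoint union of chains. The \emph{plumbing graph} of $L(p,q)$ is the chain determined by
$$\frac pq=[a_1,\dots,a_n]^-:=a_1-\cfrac{1}{a_2-\cfrac{1}{\ddots-\cfrac{1}{a_n}}},$$
and $X(p,q)$ denotes the corresponding plumbing, which has $b_2=n$.

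Aceto--McCoy--Park \cite{AMP} showed that $X(p,q)$ minimizes $b_2$ among smooth negative-definite fillings exactly when the plumbing graph avoids 10 induced subgraphs. Fung--Park \cite{FP} found 17 subgraphs that play the same role for the bound $b_2\ge n-1$. They also proved that, for every $k$, the lattice embedding obstruction to $b_2<n-k$ is governed by finitely many subgraphs, although this obstruction is not sharp in general. In the symplectic category, Fung \cite{Fun} showed that $X(p,q)$ minimizes $b_2$ among fillings of $\xst$ exactly when the graph avoids four infinite families. He asked for a classification of the same kind for the bound $b_2\ge n-k$, with $k\ge1$ small \cite[Question~1]{Fun}.

We answer this question for all $k$ and all tight contact structures. The forbidden subgraphs are built as follows.

\begin{defn}\label{def:full}
The \emph{full} chains form the smallest class that contains $[4]$ and is closed under:
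\begin{enumerate}
\item the \emph{Wahl moves} $\Lm[a_1,\dots,a_n]=[2,a_1,\dots,a_n+1]$ and $\Rm[a_1,\dots,a_n]=[a_1+1,\dots,a_n,2]$;
\item the \emph{join} $(C,C')\mapsto[2,C,C',2]$;
\item \emph{splitting} an entry $a$ into two consecutive entries $a',a''\ge2$ with $a'+a''=a+2$.
\end{enumerate}
The \emph{excess} of a chain is $e([a_1,\dots,a_n])=\sum_i(a_i-2)-1$. A configuration, possibly empty, is full if all its components are, and its excess is the sum of their excesses.
\end{defn}

The first operation alone produces the Wahl chains \cite[Prop.~3.11]{KSB}. The full chains of a fixed excess $e$ can be listed directly, with one family for each triangulation of an $(e+2)$-gon; see \eqref{eq:chain} and Lemma~\ref{lem:full}. A \emph{run} of a word in $\Lm,\Rm$ is a maximal string of equal letters. For $k\ge0$, let $\F_k$ consist of
\begin{itemize}
\item the disconnected full configurations $\Gamma$ with $k+1\le e(\Gamma)\le2k$;
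\item the chains $W(S)$, where $S$ is a full chain with $k+1\le e(S)\le 2k+1$, and $W$ is a possibly empty word in $\Lm,\Rm$ with at most $6k+4$ runs.
\end{itemize}

Every tight contact structure $\xi$ on $L(p,q)$ is Legendrian surgery on a chain of unknots, the $i$th of which is stabilized $a_i-2$ times \cite{Gir,Hon}. With the conventions of \cite{ER}, $\xi$ is universally tight exactly when all stabilizations have the same sign. We call an induced subgraph of the plumbing graph \emph{$\xi$-consistent} if, within each of its components, all stabilizations have the same sign. For $\xi=\xst$ this is no restriction.

Our main theorem is:

\begin{thm}\label{thm:main}
Let $k\ge0$, and let $\xi$ be a tight contact structure on $L=L(p,q)$. The following are equivalent:
\begin{enumerate}[label=(\roman*),font=\upshape]
\item\label{it:fill} $b_2(X)\ge b_2(X(p,q))-k$ for every symplectic filling $X$ of $(L,\xi)$;
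\item\label{it:full} every full $\xi$-consistent induced subgraph of the plumbing graph has excess at most $k$;
\item\label{it:list} no $\xi$-consistent induced subgraph of the plumbing graph belongs to $\F_k$.
\end{enumerate}
\end{thm}

Let $\M_k$ be the set of members of $\F_k$ that contain no other member as an induced subgraph. Clearly $\M_k$ can replace $\F_k$ in the theorem.

\begin{rem}\label{rem:zero}
The set $\M_0$ is the list $A\cup B\cup C'\cup D'$ of \cite[Thm.~1.1]{Fun}. Indeed, by that theorem and Lemma~\ref{lem:forced}, the list contains $\M_0$. Each of its members contains a member of $\M_0$, and none of its members contains another.
\end{rem}

Fung deduced that no finite list works for $k=0$. We determine how large a list has to be for each $k$. Write each component of a configuration as $[2^{[s_0]},c_1,2^{[s_1]},\dots,c_h,2^{[s_h]}]$ with $c_i\ge3$, where $2^{[s]}$ is a string of $s$ twos. We call the $s_i$ and $c_i$ the \emph{coordinates} of the configuration, and the list of the numbers $h$ its \emph{shape}. A \emph{linear family with $d$ parameters} is a set of configurations of one shape whose coordinate vectors form a set $v_0+\N v_1+\dots+\N v_d$, where the $v_i$ are non-negative integer vectors.

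\begin{thm}\label{thm:param}
Let $k\ge0$. The set $\M_k$ is a finite union of linear families with at most $k+2$ parameters each, and these families can be computed from $k$. No finite union of linear families with at most $k+1$ parameters can replace $\F_k$ in Theorem~\ref{thm:main}, even if only $\xst$ is considered.
\end{thm}

For $k=1$ we give a short list. Here and below, a string $c,2^{[-1]},d$ stands for the single entry $c+d-2$.

\begin{thm}\label{thm:one}
For $k=1$, the set $\F_1$ in Theorem~\ref{thm:main} can be replaced by the following list, in which $y,N,N'\ge1$, $s,a\ge0$, $\varepsilon\in\{0,1\}$, and $K_s$ is the string $2^{[y-1]},3,2^{[s-1]},y+3$:
$$\begin{array}{rl@{\qquad}rl}
(1)&[2^{[y]},3,2^{[s-1]},3,2^{[a-1]},y+2] &(7)&[y+2,4,K_0,2,3,2^{[y]}]\\[2pt]
(2)&[3,2^{[y-1]},3,2^{[s-1]},3,2^{[\varepsilon-1]},y+2,2] &(8)&[y+3,2,3,K_0,4,2^{[y+1]}]\\[2pt]
(3)&[4,K_\varepsilon,2,2] &(9)&[2^{[N']},3,2^{[N-1]},3,K_0,N+2,N'+2]\\[2pt]
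(4)&[2^{[N]},3,K_s,N+2] &(10)&[2,y+3,2,3,K_0,4,2^{[y]},3]\\[2pt]
(5)&[2^{[N]},4,K_\varepsilon,2,N+2] &(11)&[2,4,4,2]\\[2pt]
(6)&[3,2^{[N-1]},3,K_\varepsilon,N+2,2] &(12)&[3,2^{[s-1]},3]\sqcup[3,2^{[a-1]},3].
\end{array}$$
\end{thm}

We have not trimmed the ranges of the parameters, so some members of this list contain others.

\subsection*{Applications}

Letting $k$ vary in Theorem~\ref{thm:main} gives a formula.

\begin{cor}\label{cor:formula}
The minimum of $b_2$ over the symplectic fillings of $(L(p,q),\xi)$ is
$$b_2(X(p,q))-\max_\Gamma e(\Gamma),$$
where $\Gamma$ runs over the full $\xi$-consistent induced subgraphs of the plumbing graph.
\end{cor}

Lisca's fillings are the Milnor fibers of the cyclic quotient singularity $\frac1p(1,q)$ \cite{NPP}. So for $\xi=\xst$ the formula computes the least Milnor number of a smoothing of this singularity.

\begin{cor}
A tight contact lens space $(L(p,q),\xi)$ has a unique minimal symplectic filling up to diffeomorphism if and only if no $\xi$-consistent induced subgraph of its plumbing graph belongs to $\M_0$.
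\end{cor}

\begin{proof}
By \cite[Thm.~1.4]{ER}, a minimal filling has $b_2\le b_2(X(p,q))$, with equality exactly when it is diffeomorphic to the Stein filling $X(p,q)$. Now apply Theorem~\ref{thm:main} with $k=0$.
\end{proof}

The number of parameters in Theorem~\ref{thm:param} is optimal, but we have not determined the optimal number of runs. Three suffice for $k=0$ by \cite{Fun}, and five suffice for $k=1$ by Section~\ref{sec:one}.

\begin{ques}
Can $6k+4$ be replaced by $2k+3$ in the definition of $\F_k$?
\end{ques}

\subsection*{Proof outline for Theorem~\ref{thm:main}}

Lisca's fillings correspond to triangulations of a polygon with a distinguished vertex. Bhupal--Ozbagci \cite{BO} used this viewpoint to study rational blowdowns. We cut a triangulation along the diagonals at the distinguished vertex and identify the pieces with full subchains, which gives \ref{it:fill}$\Leftrightarrow$\ref{it:full}. Next we show that a minimal chain violating \ref{it:full} arises by Wahl moves from a chain of bounded excess. Finally, any four consecutive runs of Wahl moves after the first run create a full proper subchain, so there cannot be many runs. The idea of looking for small patterns inside a long left-right sequence is Fung's. Our version of it is local, which allows us to find many disjoint patterns at once.

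\subsection*{Structure of the article}

Section~\ref{sec:lisca} states the classification results that we use. Section~\ref{sec:setup} translates them into the language of full chains. Sections~\ref{sec:main}, \ref{sec:param} and \ref{sec:one} prove Theorems~\ref{thm:main}, \ref{thm:param} and \ref{thm:one}, respectively.

\subsection*{Notations}

We write $\N=\{0,1,2,\dots\}$, and $c^{[s]}$ for $c$ repeated $s$ times. The number of vertices of $\Gamma$ is $|\Gamma|$. In a word of Wahl moves, the rightmost letter acts first. Fillings are strong fillings, and a filling is minimal if it is not a symplectic blowup.

\section{Lisca's construction and its extension}\label{sec:lisca}

We state Lisca's theorem using the correspondence between zero continued fractions and triangulations, which is due to Christophersen and Stevens \cite{Chr,Ste}. Polygons are convex and are triangulated by diagonals.

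\begin{lem}[{\cite[Thm.~1.1]{Lis}}]\label{lem:lisca}
Let $p/(p-q)=[\beta_1,\dots,\beta_l]^-$ with $\beta_i\ge2$, and suppose that $l\ge2$. Consider the triangulations of the polygon with vertices $0,1,\dots,l$ in which the number $n_i$ of triangles at $i$ is at most $\beta_i$ for $1\le i\le l$. Each of them determines a symplectic filling of $(L(p,q),\xst)$ with
$$b_2=\sum_{i=1}^l(\beta_i-n_i)-1,$$
and every symplectic filling is diffeomorphic to one of these or to a blowup of one. If $l=1$, every symplectic filling is diffeomorphic to $X(p,q)$ or to a blowup of it.
\end{lem}

A universally tight structure agrees with $\xst$ up to coorientation, so the same lemma describes its fillings. The other tight structures reduce to this case.

\begin{lem}[{\cite[\S1.2]{ER}, \cite{CL}}]\label{lem:ER}
Let $\xi$ be a tight contact structure on $L(p,q)$, and let $\Gamma$ be a $\xi$-consistent induced subgraph of the plumbing graph, with components $C_1,\dots,C_r$. Choose a minimal filling $X_j$ of the universally tight lens space given by each $C_j$. Then one obtains a filling of $(L(p,q),\xi)$ from $\natural_jX_j$ (from $B^4$ if $r=0$) by attaching one Weinstein $2$-handle for each vertex outside $\Gamma$. Up to diffeomorphism, every minimal filling arises in this way for some $\Gamma$ and some $X_j$.
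\end{lem}

The handles are attached along a rational homology sphere. Hence, if the plumbing graph has $n$ vertices, this filling has
\begin{equation}\label{eq:glue}
b_2=n-\sum_j\bigl(|C_j|-b_2(X_j)\bigr).
\end{equation}

\section{Set up}\label{sec:setup}

\subsection{The tuple of a chain}

Let $C=[a_1,\dots,a_n]$. Place \emph{tokens} numbered $0,\dots,n$ on the integers, with token $0$ at position $1$ and token $j$ exactly $a_j-2$ steps to the right of token $j-1$. The last token is at position $l=e(C)+2$. The \emph{tuple} of $C$ is $w=(w_1,\dots,w_l)$, where $w_i$ is the number of tokens at position $i$. We also write $w(i)$ for $w_i$, and call $i$ \emph{occupied} if $w_i>0$.

For $l\ge2$, every non-negative tuple with positive end entries comes from a unique chain, namely
\begin{equation}\label{eq:chain}
[2^{[w_1-1]},3,2^{[w_2-1]},3,\dots,3,2^{[w_l-1]}].
\end{equation}
If this is the plumbing graph of $L(p,q)$, then Riemenschneider's point rule \cite{Rie} reads
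\begin{equation}\label{eq:dual}
(\beta_1,\dots,\beta_l)=(w_1+1,w_2+2,\dots,w_{l-1}+2,w_l+1).
\end{equation}
Thus $w$ consists of the adjusted weights of the dual chain, in the sense of \cite{AMP,Fun}.

The subchain $[a_i,\dots,a_j]$ corresponds to the consecutive tokens $i-1,\dots,j$, and its tuple is found by counting only these tokens. Two subchains are disjoint and non-adjacent exactly when they share no token. So an induced subgraph of $C$ is the same as a collection of disjoint sets, each consisting of at least two consecutive tokens.

\subsection{Full tuples}

\begin{defn}
A non-negative tuple $(w_1,\dots,w_l)$ with $l\ge3$ is \emph{full} if the polygon with vertices $1,\dots,l$ has a triangulation in which the number $t_i$ of triangles at $i$ satisfies
$$t_1\le w_1,\qquad t_l\le w_l,\qquad t_i\le w_i+2\quad(1<i<l).$$
\end{defn}

A full tuple has positive end entries, and it stays full when an entry is raised. For $l=3$, positivity of the end entries is the only condition.

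\begin{lem}\label{lem:rec}
A non-negative tuple $w$ of length $l\ge4$ is full if and only if one of the following holds:
\begin{enumerate}[label=(\alph*),font=\upshape]
\item $w_1\ge1$ and $(w_2+1,w_3,\dots,w_{l-1},w_l-1)$ is full;
\item $w_l\ge1$ and $(w_1-1,w_2,\dots,w_{l-2},w_{l-1}+1)$ is full;
\item for some $3\le i\le l-2$ and some $u,v$ with $u+v=w_i+1$, both $(w_1-1,w_2,\dots,w_{i-1},u)$ and $(v,w_{i+1},\dots,w_{l-1},w_l-1)$ are full.
\end{enumerate}
\end{lem}

\begin{proof}
Remove the triangle on the side joining $1$ to $l$, and rewrite the inequalities for the one or two polygons that remain. The three cases occur when the third vertex of this triangle is $2$, $l-1$ or $i$, respectively.
\end{proof}

\begin{lem}\label{lem:full}
A chain is full if and only if its tuple is full. Moreover, a full chain of excess at least $2$ has one of the forms
$$[2,D],\qquad[D,2],\qquad\Lm D,\qquad\Rm D,\qquad[2,D,D',2],$$
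with $D$ and $D'$ full.
\end{lem}

\begin{proof}
The tuple of $[4]$ is $(1,0,1)$. The move $\Rm$ sends $w$ to $(1,w_1-1,w_2,\dots,w_{l-1},w_l+1)$, and $\Lm$ is its mirror image. The join of $w$ and $w'$ is
$$(w_1+1,w_2,\dots,w_{l-1},\,w_l+w'_1-1,\,w'_2,\dots,w'_{l'-1},w'_{l'}+1).$$
A splitting adds one token, and a token can be added in this way at any of the positions $1,\dots,l$. By Lemma~\ref{lem:rec}, full chains therefore have full tuples.

For the converse, we use induction on the number of vertices. A full tuple of length $3$ comes from $(1,0,1)$ by splittings. For a longer one, apply Lemma~\ref{lem:rec}. In case (a) with $w_1=1$, the chain is $\Rm D$, where $D$ has a full tuple. In case (a) with $w_1\ge2$, it is the splitting $[2,D]$ of a chain $D$ whose tuple still satisfies (a). Case (b) is symmetric. In case (c), the chain is the join of two chains with full tuples. This also proves the last assertion.
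\end{proof}

We call a full chain \emph{taut} if it is not of the form $[2,D]$ or $[D,2]$ with $D$ full.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}[font=\upshape]
\item A non-negative tuple of length $d+1\ge3$ is full if its end entries are positive and one of them is at least $d-1$.
\item If a full tuple begins with $1,0^{[z]}$, then its last entry is at least $z$.
\item The end entries of the tuple of a taut chain $C$ are at most $e(C)$.
\item Every full chain $C$ satisfies $e(C)\le|C|$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), draw all the diagonals from the end whose entry is at least $d-1$.

Statement (2) is clear if the length is $3$ or if $z=0$. Otherwise, since $w_1=1$, only case (a) of Lemma~\ref{lem:rec} can occur. It lowers both $z$ and the last entry by one, so induction applies.

For (3), note that a triangulation has only $e(C)$ triangles, so a larger end entry could be lowered. Finally, (4) holds for $[4]$ and is preserved by the operations of Definition~\ref{def:full}.
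\end{proof}

\subsection{The minimum of $b_2$}

\begin{lem}\label{lem:formula}
The formula of Corollary~\ref{cor:formula} holds. In particular, statements \ref{it:fill} and \ref{it:full} of Theorem~\ref{thm:main} are equivalent.
\end{lem}

\begin{proof}
Let the plumbing graph have $n$ vertices and tuple $(w_1,\dots,w_l)$. First take $\xi=\xst$. If $l=1$, there is no full subchain, and the minimum is $n$ by Lemma~\ref{lem:lisca}. So let $l\ge2$.

In a triangulation of the polygon $0,\dots,l$, let $1=i_0<\dots<i_r=l$ be the vertices joined to $0$; we call them cuts. Apart from the $r$ triangles at $0$, the triangulation consists of an arbitrary triangulation of each polygon $i_{j-1},\dots,i_j$ with $i_j-i_{j-1}\ge2$. We call these polygons pieces. We have $\sum_{i\ge1}n_i=3(l-1)-r$, and \eqref{eq:dual} gives $\sum\beta_i=n+2l-1$. Hence
\begin{equation}\label{eq:drop}
\sum_{i=1}^l(\beta_i-n_i)-1=n-(l-1-r)=n-\sum_{j=1}^r(i_j-i_{j-1}-1).
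\end{equation}
If $i$ is not a cut, the condition $n_i\le\beta_i$ says that at most $w_i+2$ triangles of its piece meet $i$. If $i$ is a cut, it says that the pieces together have at most $w_i$ triangles at $i$.

Suppose these conditions hold. Consider a piece with $t$ triangles at its left end and $t'$ at its right end. Give it the last $t$ tokens at its left end, all tokens at its interior positions, and the first $t'$ tokens at its right end. The resulting sets of consecutive tokens are disjoint and have full tuples. They define a full induced subgraph $\Gamma$, and \eqref{eq:drop} equals $n-e(\Gamma)$.

Conversely, the components of a full induced subgraph $\Gamma$ span intervals of positions that overlap at most in endpoints. Take as cuts all positions that are not interior to these intervals, and triangulate each interval using the fullness of its component. The components share no token, so $n_i\le\beta_i$ for all $i$. Again \eqref{eq:drop} equals $n-e(\Gamma)$. By Lemma~\ref{lem:lisca}, this proves the formula for $\xst$.

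Now let $\xi$ be arbitrary. A filling with the least $b_2$ is minimal, and an induced subgraph of a $\xi$-consistent subgraph is $\xi$-consistent. So the formula follows from Lemma~\ref{lem:ER} and \eqref{eq:glue}, by applying the standard case to each $C_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $k\ge0$. We call a configuration \emph{critical} if it is full of excess greater than $k$, and no proper induced subgraph has this property. Our goal is to show that critical configurations lie in $\F_k$.

\begin{lem}\label{lem:disc}
A disconnected critical configuration has excess at most $2k$. Its components are taut and have excess at most $k$.
\end{lem}

\begin{proof}
A component and its complement are both proper full subgraphs, so each has excess at most $k$. From a component that is not taut, we could delete a vertex without changing the excess or losing fullness.
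\end{proof}

\begin{lem}\label{lem:seed}
Every critical chain $C$ can be written as $W(S)$, where $W$ is a word in $\Lm,\Rm$ and $S$ is a taut chain with $k+1\le e(S)\le2k+1$. We can arrange that either $e(S)=k+1$, or $S$ is the join of two full chains of excess at most $k$.
\end{lem}

\begin{proof}
Among the expressions $C=W(S)$ with $S$ full and $e(S)>k$, choose one with $e(S)$ least. We use twice that a Wahl move does not change the interior entries of a chain.

Suppose that $S=[2,D]$ with $D$ full. Write $W=W'\Lm^j$, where $j\ge0$ and $W'$ is empty or ends in $\Rm$. Then
$$\Lm^jS=[2,\Lm^jD],\qquad\Rm\Lm^jS=[3,\Lm^jD,2].$$
In both cases $\Lm^jD$ is a proper subchain of $C$. It is full of excess $e(S)+j>k$, a contradiction. By symmetry, $S$ is taut.

Now suppose that $e(S)\ge k+2$. A Wahl move raises the excess by one, so by our choice $S$ is not $\Lm D$ or $\Rm D$ with $D$ full. By Lemma~\ref{lem:full}, $S=[2,D,D',2]$ with $D,D'$ full. These are proper subchains of $C$, so each has excess at most $k$. Hence $e(S)=e(D)+e(D')+1\le2k+1$.
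\end{proof}

Fix such an expression, and let $w$ be the tuple of $C$. We call the tuple of $S$ the \emph{seed}. A \emph{block} is a proper interval $I$ of positions on which $w$ restricts to a full tuple. Its excess is the number of positions in $I$ minus $2$. Since $C$ is critical,
\begin{equation}\label{eq:pack}
\text{pairwise disjoint blocks have total excess at most }k.
\end{equation}
We will produce blocks by the following form of Lemma~\ref{lem:basic}(1).

\medskip\noindent\textbf{Fan rule.} Suppose that two occupied positions at distance $d\ge2$ are not the two ends of $w$, and that one of their entries is at least $d-1$. Then they bound a block of excess $d-1$.\medskip

Let $x_1,\dots,x_m$ be the lengths of the runs of $W$ from left to right, so that the run of length $x_m$ acts first. A run acts by
\begin{equation}\label{eq:run}
\Rm^x(c_1,\dots,c_r)=(1,0^{[x-1]},c_1-1,c_2,\dots,c_{r-1},c_r+x),
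\end{equation}
or by the mirror image of this formula. Thus the positions of the seed form an interval in $w$, and its interior entries are unchanged.

If $m\ge1$, repeated use of \eqref{eq:run} gives positions $P_0,\dots,P_{m+1}$ with the following properties. The ends of $w$ are $P_0$ and $P_1$, and the ends of the seed are $P_m$ and $P_{m+1}$. The sequences $P_0,P_2,\dots$ and $P_1,P_3,\dots$ approach the seed monotonically from opposite sides. Finally,
\begin{equation}\label{eq:pivots}
w(P_0)=1,\qquad w(P_1)>x_1,\qquad w(P_i)\ge x_i=|P_{i+1}-P_{i-1}|\quad(1\le i\le m).
\end{equation}
If the seed has end entries $u$ at $P_m$ and $v$ at $P_{m+1}$, then
\begin{equation}\label{eq:ends}
w(P_{m+1})=v-1,\qquad w(P_m)=\begin{cases}x_m+u&m=1,\\x_m+u-1&m\ge2.\end{cases}
\end{equation}

\begin{lem}\label{lem:window}
Let $1\le i<j<m$. In each of the following cases there is a block of the stated excess with ends $P_a,P_b$, where $a\equiv b\pmod2$ and $i-1\le a<b\le j+1$:
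\begin{enumerate}[font=\upshape]
\item $j=i+1$ and $x_i,x_j\ge2$, with excess $\min(x_i,x_j)-1$;
\item $j=i+2$ and $x_i=x_j=1$, with excess $1$;
\item $j=i+3$, $x_i,x_j\ge2$ and $x_{i+1}=x_{i+2}=1$, with excess $\min(x_i,x_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
The positions $P_0,\dots,P_m$ are occupied. In case (2), apply the fan rule to $P_{i-1}$ and $P_{j+1}$, which are at distance $2$. In the other cases, suppose first that $x_i\le x_j$. The distance from $P_{i-1}$ to $P_j$ is $x_i$ in case (1) and $x_i+1$ in case (3). Since $w(P_j)\ge x_i$, the fan rule applies. If $x_i>x_j$, use $P_i$ and $P_{j+1}$ in the same way.
\end{proof}

\begin{lem}\label{lem:runs}
We have $m\le6k+4$.
\end{lem}

\begin{proof}
Any four consecutive terms of $(x_i)$ contain one of the three patterns of Lemma~\ref{lem:window}. Indeed, if (2) does not occur, then the first or third term is at least $2$, and so is the second or fourth. If (1) does not occur either, these two terms are the first and the fourth, and the middle terms equal $1$. This is (3).

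Suppose that $m\ge6k+5$. For $0\le j\le k$, the terms $x_{6j+1},\dots,x_{6j+4}$ give a block whose ends have indices of equal parity in $\{6j,\dots,6j+5\}$. These $k+1$ blocks are pairwise disjoint and have positive excess, contrary to \eqref{eq:pack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:formula} gives \ref{it:fill}$\Leftrightarrow$\ref{it:full}. Every member of $\F_k$ is full of excess greater than $k$, so \ref{it:full} implies \ref{it:list}. If \ref{it:full} fails, a smallest subgraph violating it is critical. It lies in $\F_k$ by Lemmas~\ref{lem:disc}, \ref{lem:seed} and \ref{lem:runs}, so \ref{it:list} fails.
\end{proof}

Every member of $\F_k$ contains a critical configuration, and all critical configurations lie in $\F_k$. Therefore $\M_k$ is exactly the set of critical configurations.

\section{Proof of Theorem~\ref{thm:param}}\label{sec:param}

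We find the number of parameters by counting critical configurations. In this section, ``bounded'' and $O(\cdot)$ refer to constants that depend only on $k$.

\begin{lem}\label{lem:upper}
There are $O(n^{k+2})$ critical configurations with at most $n$ vertices.
\end{lem}

\begin{proof}
All entries of the tuples involved are at most $n+1$.

First let $\Gamma$ be disconnected. By Lemmas~\ref{lem:disc} and \ref{lem:basic}(3), it is determined, up to boundedly many choices, by the $e(\Gamma)$ interior entries of the tuples of its components. Choose a component $C_1$, and suppose that $b$ of its interior entries exceed $k$. If $b\ge2$, then by Lemma~\ref{lem:basic}(1) the interval from the first of them to the right end gives a proper full subchain of $C_1$ of excess at least $b-1$. Replace $C_1$ by this subchain, or delete $C_1$ if $b\le1$. Criticality gives $b-1+e(\Gamma)-e(C_1)\le k$. So at most $k+1$ interior entries in all of $\Gamma$ exceed $k$, and there are $O(n^{k+1})$ possibilities.

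Now let $C=W(S)$ be a critical chain, with the notation of Section~\ref{sec:main}. By Lemma~\ref{lem:basic}(3), it is determined, up to boundedly many choices, by $x_1,\dots,x_m$ and the interior entries of the seed. We call these numbers the \emph{variables}; there are at most $8k+5$ of them. The \emph{site} of $x_i$ is $P_i$, and the site of an entry of the seed is its position. The sites are distinct, and the entry of $w$ at a site is at least the variable.

Put $B=8k+6$. For some $0\le j\le8k+5$, no variable lies in $(B^j,B^{j+1}]$. Put $T=B^{j+1}$, a bounded number greater than $k$. Call a variable \emph{large} if it exceeds $T$, and \emph{small} otherwise. The ends of the seed are at distance $e(S)+1$, and
\begin{equation}\label{eq:small}
e(S)+1+\sum_{x_i\text{ small}}x_i\le2k+2+(6k+4)B^j\le T.
\end{equation}
We may assume that some variable is large.

\medskip\noindent\textbf{Step 1:} \emph{$x_i$ and $x_{i+1}$ are not both large.}

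For $i+1<m$, this follows from Lemma~\ref{lem:window}(1) and \eqref{eq:pack}. Suppose that $x_{m-1}$ and $x_m$ are large, and let $u,v$ be as in \eqref{eq:ends}. Some position $Q$ of the seed within distance $u+1$ of $P_{m+1}$ is occupied in $w$. Indeed, we can take $Q=P_{m+1}$ if $v\ge2$, and use Lemma~\ref{lem:basic}(2) if $v=1$. Thus
$$x_m\le|Q-P_{m-1}|\le x_m+u+1=w(P_m)+2.$$
If $x_{m-1}\le w(P_m)+1$, the fan rule applies to $P_m$ and $P_{m-2}$. Otherwise, it applies to $P_{m-1}$ and $Q$. In both cases we get a block of excess at least $T$, contrary to \eqref{eq:pack}.

\medskip
List the large $x_i$ by increasing index, followed by the large interior entries of the seed. Break this list between consecutive members $x_i,x_{i'}$ whenever $i'-i$ is odd. Call the resulting groups $G_1,\dots,G_c$. By Step 1, $i'\ge i+3$ at each break.

\medskip\noindent\textbf{Step 2:} \emph{At each break, $|x_i-x_{i'}|<T$.}

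By \eqref{eq:small}, the distance from $P_{i'}$ to $P_{i-1}$ lies between $x_i$ and $x_i+T$. If $x_{i'}\ge x_i+T$, the fan rule gives a block of excess at least $T$, which is impossible. For the other inequality, let $Q=P_{i'+1}$ if $i'<m$, and $Q=P_m$ if $i'=m$. Then $Q$ is occupied, and its distance from $P_i$ lies between $x_{i'}$ and $x_{i'}+T$. The same argument rules out $x_i\ge x_{i'}+T$.

\medskip\noindent\textbf{Step 3:} \emph{$\sum_{g=1}^c(|G_g|-1)\le k+1$.}

For $g<c$, let $x_h$ and $x_i$ be the first and last members of $G_g$, and let $I_g$ be the interval between $P_h$ and $P_{i+2}$. Its ends are occupied, and it has at least $|G_g|+1$ positions. The distance between its ends is $x_{h+1}+x_{h+3}+\dots+x_{i+1}$. All these terms are small, so the distance is at most $T<w(P_h)$. Hence, if $|G_g|\ge2$, then $I_g$ is a block of excess at least $|G_g|-1$.

Let $I_c$ be the smallest interval containing the sites of $G_c$. By \eqref{eq:small}, its ends are at distance at most $T$. Their entries exceed $T$, and $I_c$ omits an end of $w$. Hence, if $|G_c|\ge3$, then $I_c$ is a block of excess at least $|G_c|-2$.

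The intervals $I_1,\dots,I_c$ are pairwise disjoint, because $i+2<i'\le m$ at each break. The claim now follows from \eqref{eq:pack}.

\medskip
By Step 2, the first member of each of $G_2,\dots,G_c$ is determined by its predecessor in the list, up to boundedly many choices. The number of remaining large variables is $1+\sum_g(|G_g|-1)$, which is at most $k+2$ by Step 3. All other data are bounded, so there are $O(n^{k+2})$ possibilities for $C$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $N\ge1$ and $0\le s_1,\dots,s_{k+1}<N$. For some $M\le N+k+1$, the tuple
$$(1,0^{[N]},s_1,\dots,s_{k+1},M)$$
is the tuple of a critical chain.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(1), the tuple is full for $M=N+k+1$. Take the least $M$ for which it is full. The excess is $N+k+1>k$. By Lemma~\ref{lem:basic}(2), a full subchain containing the first token has at least $N$ tokens at its last position. So it reaches the last position of the tuple, and by the choice of $M$ it is the whole chain. A full induced subgraph that avoids the first token uses only the last $k+2$ positions, and therefore has excess at most $k$.
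\end{proof}

The proof of the next lemma adapts the argument that Fung \cite{Fun} gave for $k=0$.

\begin{lem}\label{lem:forced}
Suppose that a set $\mathcal L$ of configurations can replace $\F_k$ in Theorem~\ref{thm:main} for every $(L(p,q),\xst)$. Then $\mathcal L$ contains every critical chain.
\end{lem}

\begin{proof}
The lens space of a critical chain $C$ violates \ref{it:fill}, so $C$ has an induced subgraph $\Lambda\in\mathcal L$. Connect the components of $\Lambda$ into a chain by inserting vertices of weight $-x$. The lens space of this chain also violates \ref{it:fill}, so the chain has a full induced subgraph of excess greater than $k$. For large $x$, Lemma~\ref{lem:basic}(4) shows that this subgraph avoids the inserted vertices. So it lies in $\Lambda$, and criticality forces $\Lambda=C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
We use standard facts about the first-order theory of $(\N,+)$. This theory is decidable. A subset of $\N^r$ is definable in it if and only if it is a finite union of sets $v_0+\N v_1+\dots+\N v_d$ with $v_i\in\N^r$ \cite{GS}. The union can be chosen so that $v_1,\dots,v_d$ are linearly independent in each of these sets \cite{Ito}.

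The coordinates of a chain are the nonzero entries of its tuple minus $1$, and the distances between consecutive occupied positions plus $2$. The full tuples of a given length form an explicit finite union of orthants. Together with \eqref{eq:run}, this shows that only finitely many shapes occur in $\F_k$, and that the members of each shape form an explicitly definable set.

For a fixed shape, the weight of the $j$th vertex of a component is a definable function of $j$ and the coordinates. So, for two fixed shapes, the relation of being a proper induced subgraph is definable: quantify over the places where the components start, and require matching weights and no overlaps or adjacencies. It follows that $\M_k$ is definable. Hence it is a finite union of linear families with linearly independent $v_1,\dots,v_d$. By decidability, such a union can be found by testing all candidates in turn.

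Coordinates are unique up to reordering and reversing components. So one of these families, with $d$ parameters, contains at least a constant times $n^d$ configurations with at most $n$ vertices, for large $n$. Lemma~\ref{lem:upper} gives $d\le k+2$.

For the last assertion, take $N\le n$ in Lemma~\ref{lem:lower}. This gives at least $\frac12\sum_{N\le n}N^{k+1}$ critical chains whose coordinates are all at most $n+k+4$. By Lemma~\ref{lem:forced}, every replacement for $\F_k$ contains them. But a finite union of linear families with at most $k+1$ parameters has at most a constant times $n^{k+1}$ members with such coordinates.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

Let $k=1$. A disconnected critical configuration has two taut components of excess $1$. Their tuples are $(1,s,1)$ and $(1,a,1)$, which gives entry (12).

From now on, $w$ is the tuple of a critical chain $W(S)$, written as in Lemma~\ref{lem:seed}. A \emph{pair} is an interval of three positions whose ends are occupied. We have two rules.
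\begin{enumerate}[label=(R\arabic*)]
\item If two occupied positions at distance $d\ge3$ are not the two ends of $w$, then both entries are at most $d-2$.
\item Two pairs cannot be disjoint, and cannot meet only in a position whose entry is at least $2$.
\end{enumerate}
The first follows from the fan rule. A failure of the second would give a disconnected full induced subgraph of excess $2$.

\begin{lem}
If $e(S)=3$, then $W(S)=[2,4,4,2]$.
\end{lem}

\begin{proof}
Here $S$ is a taut join of two full chains of excess $1$, so the seed is $(2,s,c,s',2)$ with $c\ge1$. Its ends remain occupied in $w$, so $c=1$ by (R2). Let $O$ be the position of $c$. If $W$ is empty, then (R1) gives $s=s'=0$, as claimed.

Suppose that $m\ge1$. We apply (R1) three times, using \eqref{eq:pivots} and \eqref{eq:ends}. For $P_m$ and $P_{m+1}$, it gives $w(P_m)\le2$, so $m\ge2$ and $x_m=1$. For $O$ and $P_{m-1}$, it gives $w(P_{m-1})=1$, so $m\ge3$ and $x_{m-1}=1$. For $O$ and $P_{m-2}$, it gives $x_{m-2}=1$. Now $P_{m-3},P_{m+1}$ and $O,P_m$ bound disjoint pairs, contrary to (R2).
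\end{proof}

It remains to treat $e(S)=2$. By Lemma~\ref{lem:rec} and tautness, the seed is $(2,s,a,1)$ up to reversal, with $s,a\ge0$. This is $\Lm(1,0,1)$ with two interior entries raised. From now on, let $m$ be the number of runs of $W\Lm$, and let $z=(z_0,\dots,z_{m-1})$ list their lengths in the order in which they act. Put $y=z_0$. Then
\begin{equation}\label{eq:w}
w=(\dots,q_4,0^{[z_3-1]},q_2,0^{[z_1-1]},q_0,\;s,\;a,\;0^{[y-1]},q_1,0^{[z_2-1]},q_3,0^{[z_4-1]},q_5,\dots),
\end{equation}
where $q_j=z_j$ for $j\le m-2$, and the end entries are $q_{m-1}=z_{m-1}+1$ and $q_m=1$.

We write \ru ij for an application of (R1) to the positions of $q_i$ and $q_j$. The \emph{left side} of $w$ is the part up to $q_0$, and the \emph{right side} is the part from $q_1$ on. By (R2), at most one side contains a pair. We need two more rules.
\begin{enumerate}[label=(R\arabic*),start=3]
\item For $j\ge1$, the terms $z_j,z_{j+1}$ are not both at least $3$. If $j\ge1$ and $z_{j+1}=z_{j+2}=1$, then $z_j,z_{j+3}$ are not both at least $2$.
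\item If $m\ge5$ and $z_4<y$, then $q_3<y+z_2$.
\end{enumerate}
Rule (R3) follows from the fan rule exactly as in Lemma~\ref{lem:window}(1) and (3). For (R4), put $d=y+2+z_2$. If (R4) fails, the part of $w$ from $q_0$ to $q_5$ is entrywise at least the full tuple
$$\Lm^{z_4}(1,0^{[d-1]},d-1)=(z_4+1,0^{[d-1]},d-2,0^{[z_4-1]},1).$$
It is then a block of excess greater than $1$, which is impossible.

\begin{lem}\label{lem:z}
For some $N,N'\ge1$, the sequence $z$ is one of
\begin{gather*}
(y),\quad(y,1),\quad(y,2),\quad(y,1,N),\quad(y,2,N),\quad(y,1,N,1),\\
(y,2,1,y),\quad(y,1,2,y+1),\quad(y,1,N,1,N'),\quad(y,1,2,y+1,1).
\end{gather*}
\end{lem}

\begin{proof}
Let $m\ge2$. By \ru01, we have $z_1\le y$. If $z_1\ge3$, then \ru02 gives $y\le z_1-2$, a contradiction. So $z_1\le2$, which settles $m\le3$. Assume that $m\ge4$.

\medskip\noindent\textbf{Case 1:} $z_1=2$.

The left side contains a pair, so $z_2\ne2$. By \ru04, we have $2\le y\le z_3$ and $q_4\le z_3$. If $z_2\ge3$, then $z_3=2$ by (R3), and two pairs meet at $q_2$, contrary to (R2). So $z_2=1$. If $m\ge5$, then $z_4\ge3$ because the right side contains no pair. Since $z_4\le q_4\le z_3$, this contradicts (R3). So $m=4$, and \ru03 gives $z_3+1\le y+1$. Hence $z=(y,2,1,y)$.

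\medskip\noindent\textbf{Case 2:} $z_1=1$ and $z_2\ge3$.

By \ru12, we have $y\ge2$. Rule (R3) gives $z_3\le2$, and \ru04 excludes $z_3=2$. So $z_3=1$, and $z$ is in the list if $m\le5$. Suppose that $m\ge6$. By \ru06, we have $z_5\ge2$, so $z_4\ne1$ by (R3). The left side contains a pair, so $z_4\ne2$. Thus $z_4\ge3$, and $z_5=2$ by (R3). This contradicts \ru26.

\medskip\noindent\textbf{Case 3:} $z_1=1$ and $z_2=2$.

The right side contains a pair, so $z_3\ge3$, and then \ru24 gives $z_3\ge4$. By \ru04 and \ru03, we have $y+1\le z_3\le q_3\le y+2$. In particular, $y\ge2$. If $m=4$, then $q_3=z_3+1$, so $z_3=y+1$. If $m\ge5$, then (R3) and (R2) give $z_4=1$, and (R4) gives $z_3=y+1$. So $z$ is in the list if $m\le5$.

Suppose that $m\ge6$. By \ru15, we have $q_5=1$, so $m\ge7$ and $z_5=1$. Then $z_6=1$ by (R3), and two pairs meet at $q_3$, contrary to (R2).

\medskip\noindent\textbf{Case 4:} $z_1=z_2=1$ and $z_3\ge2$.

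By \ru04 and \ru03, we have $y+1\le z_3\le q_3\le y+1$ and $q_4\le z_3-1$. So $q_3=z_3=y+1$, which forces $m\ge5$, and $z_4\le y$. If $y=1$, both sides contain a pair. If $y\ge2$, then \ru24 gives $z_4<y$, contrary to (R4). So this case does not occur.

\medskip\noindent\textbf{Case 5:} $z_1=z_2=z_3=1$.

If $m\le5$, then $z$ is in the list. Suppose that $m\ge6$. The left side contains a pair, so $z_4\ge3$. Then (R3) and (R2) give $z_5=1$. By \ru06, we have $y=q_6=1$. Next, \ru14 gives $z_4=3$, and \ru35 gives $q_5=1$. Since $q_{m-1}\ge2$, it follows that $m\ge8$ and $z_6=1$. Then $z_7=1$ by (R3), and two pairs meet at $q_4$, contrary to (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We first restrict $s$ and $a$ in \eqref{eq:w} when $m\ge2$.

Suppose that $z_1=2$. Then $q_0\ge2$, so $a=0$ by (R2). Applying (R1) to $q_2$ and $s$ gives $s\le1$. If $z=(y,2,1,y)$, applying it to $s$ and $q_3$ gives $s=0$.

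Suppose that $z_1=1$. By (R1), either $a=0$ or $a=q_2=1$. The second alternative is impossible for $m\ge3$. Indeed, it would force $m\ge4$ and, by Lemma~\ref{lem:z}, $z_2=z_3=1$. Two pairs would then meet at $q_0$, so $y=1$ by (R2). But then $q_4,q_0$ and $a,q_3$ would bound disjoint pairs. As for $s$, if $z_2=2$, then (R2) gives $s=0$. If $z_3=1$, then (R1) gives $s=0$ or $s=q_4=1$, and the latter is impossible for $m=5$.

With these restrictions, \eqref{eq:w} and \eqref{eq:chain} turn the ten sequences of Lemma~\ref{lem:z}, in order, into entries (1)--(10). So the list contains $\M_1$.

Conversely, each chain in (1)--(10) is obtained by Wahl moves from a full tuple of length $4$. Entry (11) is the join of $[4]$ with itself, and entry (12) has two full components of excess $1$. Thus every member of the list is full of excess at least $2$, and the result follows from Theorem~\ref{thm:main}.
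\end{proof}

\end{document}
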